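# Bootstrap Consistency and Differentiability: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Santos showed that, for an estimator with a Gaussian limit, the standard bootstrap of a directionally differentiable transformation is consistent exactly when the transformation is fully differentiable. We give a short proof of their theorem for maps between arbitrary Banach spaces. Following the bootstrap along nonrandom sequences of samples reduces the problem to an identity in distribution. Two conditional expectations then show that the derivative is additive. The argument needs no change of measure, characteristic functions, or joint limit theory for the data and the bootstrap weights. It uses Gaussianity only to ensure a finite second moment, and so also covers non-Gaussian limits.

## 1 Introduction

The Delta method and the bootstrap place different demands on the smoothness of a transformation. Suppose an estimator $\hat\theta_n$ satisfies $r_n\{\hat\theta_n-\theta_0\}\xrightarrow{L}\mathbb G_0$. If a map $\phi$ has a Hadamard directional derivative $\phi'_{\theta_0}$, linear or not, then

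$$r_n\{\phi(\hat\theta_n)-\phi(\theta_0)\}\xrightarrow{L}\phi'_{\theta_0}(\mathbb G_0) \tag{1}$$

(Shapiro, 1991; Dümbgen, 1993). The main theorem of Fang and Santos (2019), henceforth FS, shows that the bootstrap needs more. When $\mathbb G_0$ is Gaussian and its support is a vector space, the standard bootstrap recovers the limit in (1) if and only if $\phi'_{\theta_0}$ is linear on that support.

The proof in FS, which is the only one we know of, has two stages. (We number their results as in the December 2015 arXiv draft.) The first stage shows that consistency is equivalent to

$$\phi'_{\theta_0}(\mathbb G_0+h)-\phi'_{\theta_0}(h)\overset{d}{=}\phi'_{\theta_0}(\mathbb G_0)\quad\text{for all } h \text{ in the support of }\mathbb G_0. \tag{2}$$

It relies on joint weak convergence of the estimator and its bootstrap version, Fubini inequalities for outer expectations, and a covering argument. The second stage derives linearity from (2). It differentiates a characteristic function by means of the Cameron–Martin formula, and then uses the density of the Cameron–Martin space in the support.

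This paper replaces both stages. For the first, we select a nonrandom sequence of samples along which the bootstrap law converges to both sides of (2). For the second, we take independent copies $\mathbb G_1,\mathbb G_2$ of $\mathbb G_0$ and, for real valued $\phi$, compare

$$U=\phi'_{\theta_0}(\mathbb G_1+\mathbb G_2)-\phi'_{\theta_0}(\mathbb G_2)\qquad\text{and}\qquad V=\phi'_{\theta_0}(\mathbb G_1).$$

Using (2) with $h=\mathbb G_2$ gives $E[U^2]=E[V^2]$. Using it with $h=\mathbb G_1$ gives $E[U|\mathbb G_1]=V$. Hence $E[(U-V)^2]=0$, which says that the derivative is additive.

Several ingredients come from earlier work. The bootstrap limit on the left of (2), and the resulting criterion for consistency, go back to Dümbgen (1993). Studying the bootstrap along deterministic sequences is a classical device; see Beran (1984, 1997). The sufficiency of full differentiability is the usual bootstrap Delta method (van der Vaart and Wellner, 1996, Section 3.9), which we reprove. The characteristic function argument that we avoid is related to those of van der Vaart (1991) and Hirano and Porter (2012).

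Our second moment calculation rests on the textbook fact that conditioning preserves the $L^2$ norm of a variable only if it leaves the variable unchanged. It can also be read as the equality case of Hoeffding's (1948) variance inequality for a symmetric kernel. Exchanging two increments of a random walk is familiar from probabilistic proofs of the Choquet–Deny theorem (Doob, Snell and Williamson, 1960; Székely and Zeng, 1990). To our knowledge, these ideas have not previously been applied to (2).

Section 2 describes the setting and lists the standard facts we use. Section 3 states the theorem and compares its hypotheses with those of FS, and Section 4 concludes. The complete proof is in the Appendix.

## 2 Setup and Background

### 2.1 General Setup

Let $\mathbb D$ and $\mathbb E$ be Banach spaces, let $\phi:\mathbb D_\phi\subseteq\mathbb D\to\mathbb E$, and fix $\theta_0\in\mathbb D_\phi$. Statistics need not be measurable. We write $P^*$ and $E^*$ for outer probability and expectation, $\xrightarrow{L}$ for weak convergence in the sense of Hoffmann-Jørgensen, and $o_p(1)$ for convergence to zero in outer probability.

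**Assumption 2.1.** *(i) $\hat\theta_n$ is a $\mathbb D_\phi$-valued function of the sample $\{X_i\}_{i=1}^n$, and $\mathbb G_n\equiv r_n\{\hat\theta_n-\theta_0\}\xrightarrow{L}\mathbb G_0$ in $\mathbb D$ for some $r_n\uparrow\infty$; (ii) $\mathbb G_0$ is tight.*

Let $\mathbb D_L$ be the support of $\mathbb G_0$. By tightness, this closed set is separable and has probability one, so we regard $\mathbb G_0$ as taking values in it. Every open set that meets $\mathbb D_L$ has positive probability.

### 2.2 Differentiability Concepts

For $t\neq0$ and $h\in\mathbb D$ with $\theta_0+th\in\mathbb D_\phi$, define the difference quotient

$$Q(t,h)\equiv\frac{\phi(\theta_0+th)-\phi(\theta_0)}{t}.$$

**Definition 2.1.** Let $\mathbb D_0\subseteq\mathbb D$.

(i) $\phi$ is *Hadamard directionally differentiable* at $\theta_0$ tangentially to $\mathbb D_0$ if some continuous map $\phi'_{\theta_0}:\mathbb D_0\to\mathbb E$ satisfies $Q(t_n,h_n)\to\phi'_{\theta_0}(h)$ whenever $t_n\downarrow0$, $h_n\to h\in\mathbb D_0$, and the quotients are defined.

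(ii) $\phi$ is *(fully) Hadamard differentiable* at $\theta_0$ tangentially to a subspace $\mathbb D_0$ if the same holds with a continuous linear map and for all nonzero $t_n\to0$.

**Assumption 2.2.** *$\phi$ is Hadamard directionally differentiable at $\theta_0$ tangentially to a set $\mathbb D_0\supseteq\mathbb D_L$.*

### 2.3 Standard Tools

Let $\mathrm{BL}_1$ denote the real functions on a given metric space that are bounded by one in absolute value and have Lipschitz constant at most one. For an arbitrary map $Y$ and a tight Borel variable $Z$ with values in that space, set

$$d_{\mathrm{BL}}(Y,Z)\equiv\sup_{f\in\mathrm{BL}_1}|E^*[f(Y)]-E[f(Z)]|.$$

We use three facts about convergence to a tight Borel limit $Z$. References are to van der Vaart and Wellner (1996).

**(F1)** If $Z_n\xrightarrow{L}Z$ and $F$ is closed, then $\limsup_nP^*(Z_n\in F)\le P(Z\in F)$ (Theorem 1.3.4).

**(F2)** $Z_n\xrightarrow{L}Z$ if and only if $d_{\mathrm{BL}}(Z_n,Z)\to0$, and the limit law is unique (Section 1.12 and Lemma 1.3.12).

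**(F3)** Let $Z_n\xrightarrow{L}Z$, where $Z_n$ takes values in $A_n\subseteq\mathbb D$ and $Z$ in $A\subseteq\mathbb D$. Let $f_n:A_n\to\mathbb E$, and let $f:A\to\mathbb E$ be continuous. Suppose that, along any subsequence, $z_n\in A_n$ and $z_n\to z\in A$ imply $f_n(z_n)\to f(z)$. Then $f_n(Z_n)\xrightarrow{L}f(Z)$ (Theorem 1.11.1).

The only property of Gaussian laws we need is integrability.

**(F4)** A Gaussian variable $Z$ in a separable Banach space satisfies $E[\|Z\|^2]<\infty$ (Fernique, 1970).

Fact (F4) is often stated for centered variables. The general case follows by applying it to the difference of two independent copies and using Fubini's theorem.

## 3 The Bootstrap

### 3.1 Bootstrap Setup

The bootstrap estimator $\hat\theta_n^*$ depends on the sample and on random weights $W=\{W_i\}_{i=1}^n$. For a fixed value $x$ of the sample, consider the following functions of the weights alone:

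$$\mathbb G_n^*(x)\equiv r_n\{\hat\theta_n^*(x,W)-\hat\theta_n(x)\},\qquad T_n^*(x)\equiv r_n\{\phi(\hat\theta_n^*(x,W))-\phi(\hat\theta_n(x))\}.$$

As in FS, conditioning on the data means taking outer expectations over $W$ with $x$ held fixed. The errors of the bootstrap for $\hat\theta_n$ and for $\phi(\hat\theta_n)$ are therefore

$$\alpha_n(x)\equiv d_{\mathrm{BL}}(\mathbb G_n^*(x),\mathbb G_0),\qquad \beta_n(x)\equiv d_{\mathrm{BL}}(T_n^*(x),\phi'_{\theta_0}(\mathbb G_0)).$$

We omit the argument when these are evaluated at the random sample.

**Assumption 3.1.** *(i) $\hat\theta_n^*$ takes values in $\mathbb D_\phi$, and the weights are independent of the sample; (ii) $\alpha_n=o_p(1)$.*

Assumption 3.1 says that the bootstrap is consistent before $\phi$ is applied. The question is whether $\beta_n=o_p(1)$ as well.

### 3.2 Bootstrap Failure

**Theorem 3.1.** *Let Assumptions 2.1, 2.2 and 3.1 hold, and let $\mathbb D_L$ be a vector subspace of $\mathbb D$. Suppose that $\mathbb G_0$ is Gaussian or, more generally, that $E[\|\mathbb G_0\|_{\mathbb D}^2]<\infty$. Then*

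$$\sup_{f\in\mathrm{BL}_1(\mathbb E)}\Big|E^*\big[f(r_n\{\phi(\hat\theta_n^*)-\phi(\hat\theta_n)\})\,\big|\,\{X_i\}_{i=1}^n\big]-E\big[f(\phi'_{\theta_0}(\mathbb G_0))\big]\Big|=o_p(1) \tag{3}$$

*if and only if $\phi$ is fully Hadamard differentiable at $\theta_0$ tangentially to $\mathbb D_L$.*

The Gaussian case contains Theorem 3.1 of FS. As in their result, $\mathbb G_0$ may be degenerate or have nonzero mean, the spaces may be nonseparable, and $\mathbb D_\phi$ is arbitrary. Two of their hypotheses are not needed: the continuous extension of $\phi'_{\theta_0}$ to $\mathbb D$ (their Assumption 2.1(iii)), and the measurability conditions on the bootstrap (their Assumption 3.2).

Measurability can be dropped because the proof never integrates over the data and the weights together. The distribution of the data serves only to show that certain sets of samples are nonempty. For this purpose, monotonicity and subadditivity of outer probability suffice.

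**Remark 3.1.** FS note in their Remark 3.3 that their argument extends to laws whose translates have suitably smooth likelihood ratios. The moment condition in Theorem 3.1 is of a different kind, as it involves no absolute continuity. It can be weakened further to $E[\|\mathbb G_0\|_{\mathbb D}]<\infty$; see Remark A.1. ∎

## 4 Conclusion

A consistent bootstrap forces the increment $\phi'_{\theta_0}(\mathbb G_0+h)-\phi'_{\theta_0}(h)$ to have the same law at every $h$ in the support of $\mathbb G_0$. The first two moments of this increment already force the derivative to be linear. The diagnostic of Fang and Santos therefore does not depend on the structure of Gaussian measures. It applies to every tight integrable limit whose support is a vector space.

## Appendix A – Proof of Main Results

Throughout, the hypotheses of Theorem 3.1 are in force and $g$ denotes the restriction of $\phi'_{\theta_0}$ to $\mathbb D_L$. For $h\in\mathbb D_L$, an ***$h$-sequence*** is a nonrandom sequence of sample values $x_n$, indexed by an infinite set of sample sizes $n$, such that

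$$\mathbb G_n(x_n)\to h\qquad\text{and}\qquad\alpha_n(x_n)\to0.$$

The proof uses three short lemmas, which are established after it.

**Proof of Theorem 3.1.** Note that (3) is the statement $\beta_n=o_p(1)$. By Lemma A.3, it suffices to show that this holds if and only if $g$ is additive.

*First claim: additivity implies consistency.* If $g$ is additive, Lemma A.2 gives $T_n^*(x_n)\xrightarrow{L}g(\mathbb G_0)$ along every $h$-sequence, for every $h\in\mathbb D_L$. By (F2), $\beta_n(x_n)\to0$ along all such sequences. Lemma A.1(ii) then yields $\beta_n=o_p(1)$.

*Second claim: consistency implies additivity.* Suppose $\beta_n=o_p(1)$, and fix $h\in\mathbb D_L$. Lemma A.1(i) provides an $h$-sequence with $\beta_n(x_n)\to0$. Along it, $T_n^*(x_n)$ converges in law to $g(\mathbb G_0)$ by (F2), and to $g(\mathbb G_0+h)-g(h)$ by Lemma A.2. Therefore

$$g(\mathbb G_0+h)-g(h)\overset{d}{=}g(\mathbb G_0)\qquad\text{for all }h\in\mathbb D_L. \tag{A.1}$$

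Let $\ell$ be a continuous linear functional on $\mathbb E$, and put $u\equiv\ell\circ g$. Let $\mathbb G_1,\mathbb G_2$ be independent copies of $\mathbb G_0$ in the separable space $\mathbb D_L$, and define

$$U\equiv u(\mathbb G_1+\mathbb G_2)-u(\mathbb G_2),\qquad V\equiv u(\mathbb G_1).$$

We have $E[\|\mathbb G_0\|_{\mathbb D}^2]<\infty$, by hypothesis or by (F4). The bound in Lemma A.3 thus makes $U$ and $V$ square integrable.

Conditionally on $\mathbb G_2=h$, (A.1) says that $U$ has the law of $V$. Hence

$$U\overset{d}{=}V. \tag{A.2}$$

Taking means in (A.1) gives $E[u(h+\mathbb G_2)-u(\mathbb G_2)]=u(h)$ for every $h\in\mathbb D_L$. Hence

$$E[U\,|\,\mathbb G_1]=V. \tag{A.3}$$

By (A.2), $E[U^2]=E[V^2]$, and by (A.3), $E[UV]=E[V^2]$. It follows that

$$E\big[\{u(\mathbb G_1+\mathbb G_2)-u(\mathbb G_1)-u(\mathbb G_2)\}^2\big]=E[U^2]-2E[UV]+E[V^2]=0. \tag{A.4}$$

The set $\{(a,b)\in\mathbb D_L\times\mathbb D_L:u(a+b)\neq u(a)+u(b)\}$ is open in $\mathbb D_L\times\mathbb D_L$, and by (A.4) it has probability zero. Since $(\mathbb G_1,\mathbb G_2)$ has support $\mathbb D_L\times\mathbb D_L$, the set is empty. Thus $\ell\circ g$ is additive for every $\ell$. These functionals separate the points of $\mathbb E$, so $g$ is additive. ∎

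**Lemma A.1.** *Let $\gamma_n\ge0$ be arbitrary functions of the sample.*

*(i) If $\gamma_n=o_p(1)$, then for every $h\in\mathbb D_L$ there is an $h$-sequence with $\gamma_n(x_n)\to0$.*

*(ii) If $\gamma_n(x_n)\to0$ along every $h$-sequence, for every $h\in\mathbb D_L$, then $\gamma_n=o_p(1)$.*

**Proof.** (i) For each $\delta>0$, (F1) and $h\in\mathbb D_L$ give

$$\limsup_{n\to\infty}P^*\big(\|\mathbb G_n-h\|_{\mathbb D}\ge\delta\ \text{ or }\ \alpha_n+\gamma_n\ge\delta\big)\le P(\|\mathbb G_0-h\|_{\mathbb D}\ge\delta)<1.$$

For all large $n$, some sample therefore lies outside the event on the left. Choosing one for each $\delta=1/k$, at increasing sample sizes, gives the required sequence.

(ii) Suppose instead that, for some $\epsilon>0$, $P^*(\gamma_n>\epsilon)>\epsilon$ for infinitely many $n$. Choose a compact $K\subseteq\mathbb D_L$ with $P(\mathbb G_0\notin K)<\epsilon$. For each $\delta>0$, (F1) gives

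$$\limsup_{n\to\infty}P^*\big(\operatorname{dist}(\mathbb G_n,K)\ge\delta\ \text{ or }\ \alpha_n\ge\delta\big)\le P(\mathbb G_0\notin K)<\epsilon.$$

For infinitely many $n$, some sample with $\gamma_n>\epsilon$ therefore lies outside the event on the left. Choose one for each $\delta=1/k$, at increasing sample sizes. Since $K$ is compact, $\mathbb G_n(x_n)$ converges to some $h\in K$ along a subsequence. This is an $h$-sequence with $\gamma_n(x_n)>\epsilon$, a contradiction. ∎

**Lemma A.2.** *Along any $h$-sequence, $T_n^*(x_n)\xrightarrow{L}g(\mathbb G_0+h)-g(h)$.*

**Proof.** Put $h_n\equiv\mathbb G_n(x_n)$. On $A_n\equiv\{z:\hat\theta_n(x_n)+z/r_n\in\mathbb D_\phi\}$, define the nonrandom map

$$f_n(z)\equiv Q(1/r_n,\,z+h_n)-Q(1/r_n,\,h_n).$$

Then $\mathbb G_n^*(x_n)$ takes values in $A_n$, and $T_n^*(x_n)=f_n(\mathbb G_n^*(x_n))$. Suppose $z_n\in A_n$ and $z_n\to z\in\mathbb D_L$ along a subsequence. Both $h$ and $z+h$ lie in $\mathbb D_L$, so Assumption 2.2 gives $f_n(z_n)\to g(z+h)-g(h)$. Since $\alpha_n(x_n)\to0$, (F2) gives $\mathbb G_n^*(x_n)\xrightarrow{L}\mathbb G_0$. The claim follows from (F3). ∎

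The last lemma collects routine properties of the derivative; compare Proposition 2.1 of FS.

**Lemma A.3.** *There is a $C<\infty$ with $\|g(h)\|_{\mathbb E}\le C\|h\|_{\mathbb D}$ for all $h\in\mathbb D_L$. Moreover, $\phi$ is fully Hadamard differentiable at $\theta_0$ tangentially to $\mathbb D_L$ if and only if $g$ is additive.*

**Proof.** By Lemma A.1(i) with $\gamma_n=0$, every $h\in\mathbb D_L$ has an $h$-sequence. Since $\hat\theta_n(x_n)\in\mathbb D_\phi$, the following quotients are defined, and

$$g(h)=\lim_nQ(1/r_n,\mathbb G_n(x_n)). \tag{A.5}$$

The identity $Q(t/c,ch)=cQ(t,h)$ then gives $g(ch)=cg(h)$ for all $c>0$, and in particular $g(0)=0$. By continuity, $g$ is bounded on a ball around zero, and scaling yields the stated bound.

If a full derivative exists, it equals $g$ by (A.5), so $g$ is additive. Conversely, if $g$ is additive, positive homogeneity makes it linear. For $t_n\uparrow0$ and $h_n\to h\in\mathbb D_L$ with the quotients defined, we then have

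$$Q(t_n,h_n)=-Q(-t_n,-h_n)\to-g(-h)=g(h).$$

The same limit holds for $t_n\downarrow0$ by Assumption 2.2. It therefore holds for all nonzero $t_n\to0$, because every subsequence has a further subsequence of one of these two types. ∎

**Remark A.1.** Second moments were used only in (A.4). If merely $E[\|\mathbb G_0\|_{\mathbb D}]<\infty$, then $U$ and $V$ are integrable and (A.2)–(A.3) still hold. Let $\psi(t)\equiv\sqrt{1+t^2}$, which is strictly convex with bounded derivative. The variable

$$\psi(U)-\psi(V)-\psi'(V)(U-V)$$

is integrable and nonnegative, and it vanishes only when $U=V$. Its mean is zero by (A.2)–(A.3). Hence $U=V$ almost surely, and the rest of the proof is unchanged. ∎

## References

Beran, R. (1984). Bootstrap methods in statistics. *Jahresbericht der Deutschen Mathematiker-Vereinigung*, **86** 14–30.

Beran, R. (1997). Diagnosing bootstrap success. *Annals of the Institute of Statistical Mathematics*, **49** 1–24.

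Doob, J. L., Snell, J. L. and Williamson, R. E. (1960). Application of boundary theory to sums of independent random variables. In *Contributions to Probability and Statistics*. Stanford University Press, 182–197.

Dümbgen, L. (1993). On nondifferentiable functions and the bootstrap. *Probability Theory and Related Fields*, **95** 125–140.

Fang, Z. and Santos, A. (2019). Inference on directionally differentiable functions. *Review of Economic Studies*, **86** 377–412. arXiv:1404.3763.

Fernique, X. (1970). Intégrabilité des vecteurs gaussiens. *Comptes Rendus de l'Académie des Sciences de Paris, Série A*, **270** 1698–1699.

Hirano, K. and Porter, J. R. (2012). Impossibility results for nondifferentiable functionals. *Econometrica*, **80** 1769–1790.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Annals of Mathematical Statistics*, **19** 293–325.

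Shapiro, A. (1991). Asymptotic analysis of stochastic programs. *Annals of Operations Research*, **30** 169–186.

Székely, G. J. and Zeng, W.-B. (1990). The Choquet–Deny convolution equation $\mu=\mu*\sigma$ for probability measures on Abelian semigroups. *Journal of Theoretical Probability*, **3** 361–365.

van der Vaart, A. W. (1991). On differentiable functionals. *Annals of Statistics*, **19** 178–204.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.
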